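\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\sat}{sat}

\title{Solving the Correlation Cluster LP in Time $2^{O(1/\eps^2)}n$}
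\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Correlation Clustering asks for a partition of an $n$-vertex, $m$-edge graph that disagrees with the graph on as few pairs as possible. Its best approximation algorithms rely on the exponentially large \emph{cluster LP}. Cao et al.\ (STOC 2025) find a feasible solution of cost at most $1+\eps$ times the \emph{integral} optimum in time $\widetilde O(2^{\poly(1/\eps)}n)$. Garc\'ia-Soriano and Schohn (2026) approximate the \emph{fractional} optimum in time $2^{\poly(1/\eps)}n^{O(1)}$.

We find a solution of expected cost at most $1+\eps$ times the fractional optimum in time $2^{O(1/\eps^2)}n$, with no logarithmic factor. The exponent $2$ is optimal, even against the integral optimum, unless 3-SAT with $s$ clauses has a randomized $2^{s^{1-\Omega(1)}}$-time algorithm. The exponential term can also be separated from $n$: the same algorithm makes $\poly(1/\eps)\,n$ queries and takes time at most $\poly(1/\eps)\,n+2^{\poly(1/\eps)}$. In the MPC model it uses $\poly(1/\eps)$ rounds and total memory $O(m+\poly(1/\eps)\,n)$, whereas the algorithm of Cao et al.\ is exponential in $1/\eps$ in one of these two resources.
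\end{abstract}

\tableofcontents

\section{Introduction}

In Correlation Clustering~\cite{BBC04}, every pair of $n$ objects is labeled $+$ or $-$. We seek a partition with the fewest \emph{disagreements}, that is, $+$pairs that are separated and $-$pairs that are not. The problem is APX-hard~\cite{CGW05}. Pivoting and the metric LP led to the ratios $4$, $3$, $2.5$ and $2.06$~\cite{CGW05,ACN08,CMSY15}, and stronger relaxations gave $1.994+\eps$ and $1.73+\eps$~\cite{CLN22,CLLN23}.

Later progress has come from the cluster LP of Cao, Cohen-Addad, Lee, Li, Newman and Vogl~\cite{CCL24}, who rounded it within a factor $1.485$. Garc\'ia-Soriano and Schohn~\cite{GS26} lowered the factor to $1.3865$. Azizeddin and Kipouridis~\cite{AK26} recently showed that the integrality gap is exactly $4/3$, and reached $4/3-10^{-63}$ by adding a semidefinite program.

Less is known about the time needed to \emph{solve} this LP, which has a variable for every set of vertices. The first solver took time $n^{\poly(1/\eps)}$~\cite{CCL24}. Building on the local search of~\cite{CLP24}, Cao et al.~\cite{CCL25} reduced this to $\widetilde O(2^{\poly(1/\eps)}n)$. For fixed $\eps$ they later gave an implementation that is strictly linear in the number of $+$pairs~\cite{CCL26}. These guarantees compare the output with the best integral clustering. The fractional optimum was first approximated in~\cite{GS26}, in time $2^{\poly(1/\eps)}n^{O(1)}$, by approximate dual separation. That paper also shows that exact optimization is NP-hard and that approximate separation needs $\Omega(n^2)$ queries. It notes that this leaves room for a sublinear primal algorithm.

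\textbf{How fast can the cluster LP be solved, as a function of both $n$ and $\eps$?} We give an algorithm for the fractional optimum and a conditional lower bound with the same exponent of $1/\eps$.

\paragraph{Notation.}
Let $G=(V,E)$ be the graph of $+$pairs, with $n=|V|$ and $m=|E|$. We use closed neighborhoods: $N[v]$ contains $v$, $d(v)=|N[v]|$ and $d(v,S)=|N[v]\cap S|$. Put $\vol(S)=\sum_{v\in S}d(v)$, and write $p(S)=\sum_{v\in S}p_v$ for a vector $p$. Let $a_{uv}=1$ if $uv\in E$, let $a_{vv}=0$, and let $a_{uv}=-1$ otherwise. Define $a(A,B)=\sum_{u\in A,v\in B}a_{uv}$ and $\gain(S)=\frac12a(S,S)$. Since at most $\vol(T)$ edges meet a set $T$,
\begin{equation}\label{eq:delete}
\gain(S)-\gain(S\setminus T)\le\vol(T)\qquad\text{for }T\subseteq S.
\end{equation}
We write $t_+=\max\{t,0\}$, and $\clip_I(t)$ for the point of the interval $I$ nearest to $t$. Hidden constants never depend on $\eps$.

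\subsection{Our Results}

The cluster LP has a variable $z_S\ge0$ for each nonempty $S\subseteq V$, and the constraints $\sum_{S\ni v}z_S=1$ for $v\in V$. With $x_{uv}=1-\sum_{S\supseteq\{u,v\}}z_S$, it minimizes
\[
\cost(z)=\sum_{uv\in E}x_{uv}+\sum_{uv\notin E}(1-x_{uv})=m-\sum_Sz_S\gain(S).
\]
Let $\LP$ be its optimum and $\OPT\ge\LP$ the cost of an optimal clustering. An \emph{$L$-cover} is a list of sets in which every vertex occurs exactly $L$ times. We identify it with the feasible solution that gives each entry of the list weight $1/L$.

\begin{theorem}[Solving the cluster LP]\label{thm:main}
There is a randomized algorithm that, given $G$ and $\eps\in(0,1/2)$, outputs an $L$-cover $z$ with $L=O(\eps^{-2})$ and $\E\cost(z)\le(1+\eps)\LP$.
\begin{itemize}
\item (Sublinear model) It makes $\poly(1/\eps)\,n$ queries, and its worst-case running time is
\[
\poly(1/\eps)\,n+2^{O(1/\eps^2)}\cdot\min\{n,\,2^{\poly(1/\eps)}\}.
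\]
In particular, it runs in time $2^{O(1/\eps^2)}n$.
\item (MPC model) For constants $\eps,\xi>0$, it can be implemented in $\poly(1/\eps)$ rounds with $O(n^\xi)$ memory per machine and total memory $O(m+\poly(1/\eps)\,n)$.
\end{itemize}
\end{theorem}

This strengthens both parts of \cite[Theorem~1]{CCL25}. The MPC algorithm there needs either $2^{\poly(1/\eps)}$ rounds or total memory $\widetilde O(2^{\poly(1/\eps)}m)$. Also, since $\cost(z)\ge\LP$ always holds, Markov's inequality gives $\cost(z)\le(1+10\eps)\LP$ with probability at least $9/10$.

The dependence on $n$ is optimal. If $G$ has a single edge, then $\LP=0$, and the algorithm must find that edge, which takes $\Omega(n)$ queries. Our second theorem concerns $\eps$.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $0<c<2$. Suppose that a randomized algorithm, given $G$ and $\eps$, runs in time $2^{O(\eps^{-c})}\poly(n)$ and outputs a feasible $z$ with $\E\cost(z)\le(1+\eps)\OPT$. Then 3-SAT with $s$ clauses can be decided with bounded error in time $2^{s^{c/2+o(1)}}$.
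\end{theorem}

The conclusion contradicts the randomized form of the Satisfiability Hypothesis of Stearns and Hunt~\cite{SH90}, which says that time $2^{s^{1-\Omega(1)}}$ is impossible. We do not use the stronger Exponential Time Hypothesis, whose refutation was recently announced (see~\cite{MIT26}). Theorem~\ref{thm:lower} determines the exponent $2$, but it does not exclude saving a factor $(1/\eps)^{o(1)}$ in $1/\eps^2$.

Finally, we implement the rounding of~\cite{GS26} in time $\poly(1/\eps)\,n$.

\begin{corollary}\label{cor:round}
A clustering of expected cost at most $(1.3865+\eps)\LP$ can be computed within the time and query bounds of Theorem~\ref{thm:main}.
\end{corollary}

\paragraph{Remark.}
We prove no new rounding ratio. The polynomial-time $4/3$-rounding of~\cite{AK26} also applies to our output, but we do not implement it in linear time.

\subsection{Technical Overview}

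Like~\cite{CCL25}, we precluster, repeatedly update vertex weights, and search for clusters around vertices sampled in inverse proportion to their degrees. We change each of these steps.

\paragraph{Preclustering with Absolute Constants.}
We extract near-cliques, called atoms, from a rough clustering, in the spirit of~\cite{AW22,CLLN23,CCL24}. The thresholds are absolute constants, and an exchange argument shows that optimal fractional solutions keep such near-cliques intact. The other vertices have expected total degree $O(\LP)$, so we can afford an error of $\eps d(v)$ at each of them. Our tests use only $1/\eps$ samples. We charge their mistakes to $\LP$ in expectation, which avoids the logarithmic factor of a union bound.

\paragraph{Prices.}
Once atoms are fixed, what remains is a packing problem. We put prices on the vertices and update them by online gradient descent~\cite{Zin03}. The clusters found in one round may overlap, so all searches of a round are independent.

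\paragraph{Where the Exponent 2 Comes From.}
To find a hidden cluster $T$, we guess its intersection with a random sample, as in approximation schemes for dense problems~\cite{AKK99,FK99,MS08}. These have error $\eps|U|^2$ on a universe $U$, and our universes are larger than $T$ by a factor $\poly(1/\eps)$. Two ideas prevent this factor from entering the exponent. First, a guess of only $1/\eps$ vertices gives a \emph{container} $C$ that holds most of $T$ and has expected size $O(\vol(T)/|T|)$. This is a sampling counterpart of the localization in~\cite{GS26}. Second, a concave lower bound on the objective turns $O(1/\eps^2)$ further guessed bits into an error $O(\eps)(\vol(T)+|T||C|)$.

\paragraph{Separating the Exponential from $n$.}
We maximize the concave bound by stochastic gradient steps. Their effect on the sampled vertices can be simulated without the rest of the graph. The best guess is therefore a function of $\poly(1/\eps)$ bits, and it can be stored in a table or computed on one machine.

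\paragraph{The Lower Bound.}
A random embedding of $\ell_2$ into $\ell_1$ turns a constraint system of size $q$ with constant gap into a dense instance with relative gap $\Theta(1/\sqrt q)$. Two large cliques then force the LP to behave like an integral partition into two clusters.

\section{Preclustering}\label{sec:pre}

Until Section~\ref{sec:lower}, we assume that $1/\eps$ is an integer and at least $10$. We prove guarantees of the form $1+O(\eps)$ and rescale $\eps$ at the end.

\subsection{Computational Models}

The models are those of~\cite{CCL25}. In the \emph{sublinear model}, one query returns the degree of a vertex, its $i$-th neighbor, or whether a given pair is an edge. Queries, operations on $O(\log(n/\eps))$-bit words, and uniform random choices from a word-sized range take constant time. In the \emph{MPC model}, the edges are distributed over machines with $O(n^\xi)$ words each. In a round, each machine computes locally and then sends and receives $O(n^\xi)$ words. Hidden constants may depend on $\xi$.

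\subsection{The Preclustered Instance}

A preclustered instance is a family $\calK$ of disjoint nonempty vertex sets, the \emph{atoms}. The vertices outside all atoms are \emph{free}. We denote their set by $F$ and put $W=\vol(F)$. A \emph{pair} $(K,T)$ consists of $K\in\calK\cup\{\emptyset\}$ and $T\subseteq F$, and represents the cluster $K\cup T$. Define
\[
\val(K,T)=\gain(K\cup T)-\gain(K),\qquad \cost_0=m-\sum_{K\in\calK}\gain(K).
\]

\begin{definition}
A pair $(K,T)$ is \emph{dense} if $a(v,K\cup T)\ge\eps d(v)$ for all $v\in T$, and if $|T|\le|K|/4$ whenever $K\neq\emptyset$. A \emph{reference solution} $y$ assigns nonnegative weights to dense pairs so that each atom has total weight exactly $1$ and each free vertex has total weight at most $1$. Its value is $\val(y)=\sum y_{K,T}\val(K,T)$.
\end{definition}

\begin{theorem}\label{thm:pre}
Algorithm~\ref{alg:pre} takes time $O(n/\eps)$, and its output has the following properties.
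\begin{enumerate}
\item $d(u)\le3|K|$ whenever $u\in K\in\calK$.
\item $\E W=O(\LP)$.
\item There is a reference solution $y$, depending on $\calK$, with $\E[\cost_0-\val(y)]\le(1+O(\eps))\LP$.
\end{enumerate}
\end{theorem}

\begin{algorithm}[ht]
\caption{Preclustering, with $\beta=1/100$}\label{alg:pre}
\begin{algorithmic}[1]
\STATE Go through $V$ in uniformly random order. On reaching a vertex $r$, call the vertices assigned so far \emph{old}. If $r$ is not old, open a part $\{r\}$ and scan $N[r]$ in uniformly random order, adding each scanned vertex that is not old. Stop the scan as soon as more than half of the scanned vertices are old. In the end, let $P(v)$ be the part of $v$.
\STATE For each $v$, draw $1/\eps$ independent uniform elements of the larger of $N[v]$ and $P(v)$. The vertex \emph{passes} if $|P(v)|/2\le d(v)\le2|P(v)|$ and at most a $\beta$ fraction of the draws lie outside $N[v]\cap P(v)$. Otherwise it \emph{fails}.
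\STATE For each part $P$ with at most $\beta|P|$ failing vertices, make its passing vertices an atom.
\end{algorithmic}
\end{algorithm}

The scan that creates a part $P$ visits at most $2|P|+1$ vertices. A partial Fisher--Yates shuffle on one array, undone after each scan, generates the order in constant time per visit. This proves the time bound. For the other claims, put
\[
\rho(v)=1-\frac{d(v,P(v))}{\max\{d(v),|P(v)|\}},\qquad \Psi=\sum_v\rho(v)d(v).
\]
Each draw in Line~2 lies outside $N[v]\cap P(v)$ with probability $\rho(v)$.

\begin{lemma}\label{lem:pivot}
$\E\Psi\le28\,\OPT\le56\,\LP$.
\end{lemma}
\begin{proof}
The bound $\OPT\le2\LP$ is from~\cite{CCL24}. Fix a cluster $C$ of an optimal clustering, and let $e_v=|N[v]\sd C|$ for $v\in C$. The sum of $e(C)$ over all clusters is $2\OPT$. We have
\[
\rho(v)d(v)\le\min\{d(v),|N[v]\sd P(v)|\}\le e_v+\min\{|C|,|C\sd P(v)|\}.
\]
It suffices to show that $\Sigma=\sum_{v\in C}\min\{|C|,|C\sd P(v)|\}$ has expectation at most $13e(C)$.

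Let $r$ be the first vertex of $C$ in the order, let $X$ count the vertices of $C$ that are old when $r$ is reached, and put $Y=X+e_r$. A vertex counted by $X$ has a neighbor outside $C$ that precedes all of $C$. Hence $\E X\le e(C)/|C|$. Given everything that happened before, $r$ is uniform in $C$. Thus $\E Y\le2e(C)/|C|$, and $r$ is old with probability $\E X/|C|$.

Suppose that $r$ is not old. At most $Y$ vertices of $N[r]$ are old. The fractions of old vertices in the prefixes of a random order form a reverse martingale. By Doob's maximal inequality, the scan is stopped with probability at most $2Y/d(r)$. This probability is therefore at most $4Y/|C|$, because either $d(r)\ge|C|/2$ or $Y\ge e_r>|C|/2$.

So, except with probability $9e(C)/|C|^2$, the vertex $r$ creates a part $P$ with $|C\sd P|\le Y$. In that case $\Sigma\le|C\cap P|\,Y+|C\setminus P|\,|C|\le2|C|Y$. As $\Sigma\le|C|^2$ always, $\E\Sigma\le9e(C)+4e(C)$.
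\end{proof}

Call a nonempty set $K$ a \emph{near-clique} if $|N[v]\sd K|\le|K|/9$ for all $v\in K$.

\begin{lemma}\label{lem:clique}
Let $z$ be an optimal solution of the cluster LP and $K$ a near-clique. Every $S$ with $z_S>0$ that meets $K$ satisfies $K\subseteq S$ and $|S\setminus K|\le2|K|/9$. In particular, no such $S$ meets two disjoint near-cliques.
\end{lemma}
\begin{proof}
Put $k=|K|$, $A=S\cap K$, $B=S\setminus K$ and $\alpha=|A|/k$. Write $e(\cdot,\cdot)$ for the number of edges between two disjoint sets. Splitting $S$ into $A$ and $B$ cannot improve $z$. Hence $|A||B|/2\le e(A,B)\le|A|k/9$, which gives $|B|\le2k/9$.

Now replace every support set $S$ meeting $K$ by $K\cup B$ with weight $\alpha z_S$ and $B$ with weight $(1-\alpha)z_S$. The result is feasible, since $\sum_Sz_S|S\cap K|=k$. Per unit of $z_S$, the gain increases by
\[
\big(\alpha\gain(K)-\gain(A)\big)+\big(\alpha\,a(K,B)-a(A,B)\big).
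\]
We have $\alpha\binom k2-\binom{\alpha k}2=\alpha(1-\alpha)k^2/2$, and $K$ contains at most $(1-\alpha)k^2/9$ more non-edges than $A$. So the first term is at least $\alpha(1-\alpha)k^2(\frac12-\frac29)$. The second equals
\[
2\alpha\,e(K,B)-2e(A,B)\ge-2(1-\alpha)e(A,B)\ge-\tfrac29\alpha(1-\alpha)k^2.
\]
The sum is at least $\alpha(1-\alpha)k^2/18$. Optimality forces $\alpha=1$ for every such $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pre}]
If $u$ lies in an atom $K\subseteq P$, then $d(u)\le2|P|\le3|K|$. For Properties~2 and~3 we condition on the partition and bound the errors in terms of $\Psi$. Lemma~\ref{lem:pivot} then finishes the proof. Note that a passing vertex $v$ of a part $P$ satisfies
\begin{equation}\label{eq:pass}
|P\setminus N[v]|\le2\rho(v)|P|,\qquad |N[v]\sd P|\le4\rho(v)|P|.
\end{equation}

\emph{Property 2.} A vertex fails with probability at most $\rho(v)/\beta$. Indeed, if its degree is out of range then $\rho(v)>1/2$, and otherwise Markov's inequality applies. The failing vertices thus have expected volume at most $\Psi/\beta$. The vertices with $\rho(v)>\beta/4$ have volume at most $4\Psi/\beta$. Any other free vertex $v$ passes and lies in a part $P$ with more than $\beta|P|$ failing vertices. By~\eqref{eq:pass}, it has at least $\beta|P|/2\ge\beta d(v)/4$ failing neighbors. These vertices therefore have volume at most $4/\beta$ times that of the failing vertices. Altogether $\E W=O(\Psi)$.

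\emph{Property 3.} Call $v$ \emph{faulty} if it passes although $\rho(v)>2\beta$. By Chebyshev's inequality, a vertex with $\rho(v)>2\beta$ passes with probability at most $4\eps/\rho(v)=O(\eps)$. So the faulty vertices have expected volume $O(\eps\Psi)$.

Consider an atom $K\subseteq P$. If it has at most $\beta|P|$ faulty vertices, delete them to obtain $K^\circ$. Then $|K^\circ|\ge(1-2\beta)|P|$, and \eqref{eq:pass} gives $|N[v]\sd K^\circ|\le10\beta|P|\le|K^\circ|/9$ for $v\in K^\circ$. Thus $K^\circ$ is a near-clique. Otherwise put $K^\circ=\emptyset$. In this case $\vol(K)\le2|P|^2$, while the faulty vertices of $K$ have volume at least $\beta|P|^2/2$. Hence $Z=\bigcup_K(K\setminus K^\circ)$ satisfies $\E\vol(Z)=O(\eps\Psi)$.

Take an optimal LP solution and delete $Z$ from all its sets. By~\eqref{eq:delete}, this loses at most $\vol(Z)$ in gain. By Lemma~\ref{lem:clique}, every set is now of the form $T$ or $K^\circ\cup T$ with $T\subseteq F$, where $|T|\le|K|/4$ in the second case. Replace each nonempty $K^\circ$ by $K$. If $K^\circ=\emptyset$, add the set $K$ with weight $1$. Each $v\in Z$ enters sets of total weight $1$ and of size at most $\frac54|P(v)|\le3d(v)$, so we lose at most $3\vol(Z)$ more. Finally, as long as a set $S$ contains a free vertex $v$ with $a(v,S)<\eps d(v)$, delete $v$ from it. This loses at most $\eps W$ in total. The result is a reference solution with $\cost_0-\val(y)\le\LP+4\vol(Z)+\eps W$.
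\end{proof}

\paragraph{Assumptions.}
In Sections~\ref{sec:frame}--\ref{sec:one} we fix $\calK$ and a reference solution $y$. The algorithms do not know $y$.

\section{Price Update Framework}\label{sec:frame}

Each round uses the following lemma, which is proved in Section~\ref{sec:family}. For a list $\calF$ of pairs, let $\val(\calF)$ be the sum of their values. The \emph{load} $\ell_v$ is the number of pairs in $\calF$ that contain the free vertex $v$.

\begin{lemma}\label{lem:family}
There is an integer $\Gamma=\poly(1/\eps)$ with the following property. Given prices $p_v\in[0,2d(v)]$ for $v\in F$, Algorithm~\ref{alg:family} returns a list $\calF$ of pairs, in which each atom occurs exactly once, such that
\begin{enumerate}
\item $\E\big[\val(\calF)-\sum_{v\in F}p_v(\ell_v-1)\big]\ge\val(y)-O(\eps)W$, and
\item $\E(\ell_v-1)^2\le\Gamma$ for all $v\in F$.
\end{enumerate}
\end{lemma}

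\paragraph{Description of Algorithm~\ref{alg:main}.}
The algorithm raises the prices of overloaded vertices and lowers those of unused vertices. It then samples from the lists it has collected and repairs the remaining overloads.

\begin{algorithm}[ht]
\caption{Solving the cluster LP, with $L=\eps^{-2}$, $R=\Gamma L$ and $\eta=\eps/\Gamma$}\label{alg:main}
\begin{algorithmic}[1]
\STATE Set $\pi^1_v=0$ for $v\in F$.
\FOR{$t=1,\dots,R$}
\STATE Run Algorithm~\ref{alg:family} with prices $p_v=d(v)\pi^t_v$, obtaining $\calF_t$ with loads $\ell^t_v$.
\STATE Set $\pi^{t+1}_v=\clip_{[0,2]}\big(\pi^t_v+\eta(\ell^t_v-1)\big)$ for $v\in F$.
\ENDFOR
\STATE For each atom, select $L$ of its $R$ pairs, uniformly and independently. Select each pair of the form $(\emptyset,T)$ independently with probability $L/R$.
\STATE If a free vertex lies in more than $L$ selected pairs, delete it from all but $L$ of them. If it lies in fewer, add singleton pairs until it lies in $L$.
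\RETURN the list of nonempty sets $K\cup T$ of the resulting pairs.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:frame}
Algorithm~\ref{alg:main} returns an $L$-cover $z$ with $\E\cost(z)\le\cost_0-\val(y)+O(\eps)W$.
\end{lemma}
\begin{proof}
The output is an $L$-cover by construction. For $v\in F$ and every $\pi\in[0,2]$,
\[
(\pi^{t+1}_v-\pi)^2\le(\pi^t_v-\pi)^2+2\eta(\pi^t_v-\pi)(\ell^t_v-1)+\eta^2(\ell^t_v-1)^2.
\]
Let $\bar\ell_v=\frac1R\sum_t\ell^t_v$. Sum over $t$, with $\pi=2$ if $\bar\ell_v>1$ and $\pi=0$ otherwise, and then take expectations:
\[
\E\Big[\frac1R\sum_t\pi^t_v(\ell^t_v-1)\Big]\ge2\E(\bar\ell_v-1)_+-\frac2{\eta R}-\frac{\eta\Gamma}2\ge2\E(\bar\ell_v-1)_+-3\eps.
\]
Averaging Property~1 of Lemma~\ref{lem:family} over the rounds now gives
\begin{equation}\label{eq:average}
\E\Big[\frac1R\sum_t\val(\calF_t)-2\sum_{v\in F}d(v)(\bar\ell_v-1)_+\Big]\ge\val(y)-O(\eps)W.
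\end{equation}

Condition on all the lists, and give each selected pair weight $1/L$. The expected value of the selection is $\frac1R\sum_t\val(\calF_t)$. The number $X_v$ of selected pairs containing $v$ is a sum of independent indicators with mean $L\bar\ell_v$. Its variance is at most its mean, so
\[
\E(X_v/L-1)_+\le(\bar\ell_v-1)_++\eps\sqrt{\bar\ell_v}\le2(\bar\ell_v-1)_++\eps.
\]
By~\eqref{eq:delete}, the repair loses at most $\sum_vd(v)(X_v/L-1)_+$. By~\eqref{eq:average}, the final pairs have expected weighted value at least $\val(y)-O(\eps)W$. The cost of $z$ is $\cost_0$ minus this value.
\end{proof}

\section{Finding a Family of Profitable Clusters}\label{sec:family}

We use the parameters
\[
k=1/\eps,\quad\kappa=2/\eps,\quad h=4/\eps^4,\quad\mu=2h\kappa^3,\quad\Gamma=1+\mu+\mu^2,\quad\delta=\eps/(h\mu).
\]

\begin{definition}
A \emph{site} consists of $K\in\calK\cup\{\emptyset\}$, a scale $D\ge|K|$, and a list $w_1,w_2,\dots$ of at most $h$ \emph{witnesses}, which are vertices with $d(w_i)\le D$. Its \emph{universe} is
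\[
U=\{v\in F: d(v)\le D\text{ and }v\in N[w_i]\text{ for some }i\}.
\]
Its \emph{containers} are the empty set and, for every set $I$ of $k$ witness indices, the set
\[
C_I=\{v\in U: v\in N[w_i]\text{ for at least $k/4$ indices }i\in I\}.
\]
\end{definition}

Counting incidences gives
\begin{equation}\label{eq:sizes}
|U|\le hD,\qquad |C_I|\le\frac4k\sum_{i\in I}d(w_i).
\end{equation}
Given the prices, the \emph{profit} of $T\subseteq F$ is $f_K(T)=\val(K,T)-p(T)$. Since $p\ge0$, \eqref{eq:delete} implies
\begin{equation}\label{eq:profit}
f_K(T)\le\vol(T),\qquad f_K(T\cap C)\ge f_K(T)-\vol(T\setminus C)\quad\text{for every }C.
\end{equation}
The \emph{benchmark} of a site is
\[
\Phi=\max_{C\text{ a container}}\ \max_{T\subseteq C}\ \big\{(1-\eps)f_K(T)-\eps\vol(T)-2\eps|T||C|\big\}.
\]
Taking $T=\emptyset$ shows that $\Phi\ge0$. The next lemma is proved in Section~\ref{sec:one}.

\begin{lemma}\label{lem:one}
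Given a site and the prices, Algorithm~\ref{alg:one} returns $\hat T\subseteq U$ with
\[
\E f_K(\hat T)\ge\Phi-O(\delta)\,hD|U|.
\]
It takes $\poly(1/\eps)\,D$ time and queries, plus at most one \emph{search}. A search is a deterministic computation that depends only on $\eps$ and a string of $\poly(1/\eps)$ bits. It takes time $2^{O(1/\eps^2)}$ and space $\poly(1/\eps)$.
\end{lemma}

\paragraph{Description of Algorithm~\ref{alg:family}.}
We create one site for each atom and further sites around random roots. A step of a random walk moves from $v$ to a uniform element of $N[v]$. All random choices are independent.

\begin{algorithm}[ht]
\caption{Finding the family $\calF$}\label{alg:family}
\begin{algorithmic}[1]
\STATE For each atom $K$, create a site with $D=\kappa|K|$ and $h$ uniform witnesses from $K$.
\STATE For each $j$, let $F_j=\{v\in F:2^j\le d(v)<2^{j+1}\}$ and $t_j=\lceil|F_j|/2^j\rceil$. Pad $F_j$ with blanks to size $t_j2^j$ and draw from it uniformly $t_j/\eps$ times. Each non-blank draw is a \emph{root}.
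\STATE For each root $r$, create a site with $K=\emptyset$ and $D=\kappa d(r)$. Run $h$ two-step random walks from $r$. The endpoints $w$ with $d(w)\le D$ are the witnesses.
\RETURN the pairs $(K,\hat T)$ found by Algorithm~\ref{alg:one} at all sites.
\end{algorithmic}
\end{algorithm}

The expected number of times that $r\in F$ is drawn lies between $1/(\eps d(r))$ and $\kappa/d(r)$. Moreover, $\sum_jt_j2^{j+1}\le6n$. So in every execution
\begin{equation}\label{eq:total}
\sum_{\text{sites}}D\le\kappa n+6\kappa n/\eps.
\end{equation}

\begin{lemma}\label{lem:hit}
Let $(K,T)$ be dense. If $K\neq\emptyset$, consider the site of $K$. If $K=\emptyset$, consider a site with any fixed root $r\in T$. Over the choice of witnesses, $\E\Phi\ge f_K(T)-O(\eps)\vol(T)$.
\end{lemma}
\begin{proof}
We may assume $f_K(T)>0$. Let $S=K\cup T$ and $s=|S|$. For $v\in T$ we have $a(v,S)=2d(v,S)-s-1$, so density gives
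\begin{equation}\label{eq:dense}
d(v,S)\ge\frac{s+\eps d(v)}2,\qquad \frac s2\le d(v)\le\frac s\eps\le D.
\end{equation}
The last inequality uses $s\le\frac54|K|$ in the first case and $s\le2d(r)$ in the second.

If $K\ne\emptyset$, let $I$ index the first $k$ witnesses. Each $v\in T$ has $d(v,K)\ge s/2-|T|\ge3|K|/8$. By~\eqref{eq:sizes} and Property~1 of Theorem~\ref{thm:pre}, $|C_I|\le12|K|$. Hence $|T||C_I|\le32\vol(T)$.

If $K=\emptyset$, then \eqref{eq:dense} gives $|N[r]\cap N[v]\cap T|\ge\eps s/2$ for every $v\in T$. A walk from $r$ therefore ends at $v$ with probability at least $(\eps s/2)(\eps/s)^2=\eps^3/(2s)$. For the analysis, we can thus generate each endpoint as follows. With probability $\eps^3/2$ it is \emph{marked} and drawn uniformly from $T$, and otherwise it is drawn from a residual distribution. By~\eqref{eq:dense}, marked endpoints are kept as witnesses. The number of marks is binomial with mean $2k$, so by Chebyshev's inequality it is at least $k$ with probability at least $1-2\eps$. Condition on this event, and let $I$ index the first $k$ marked witnesses. They are independent and uniform in $T$. By~\eqref{eq:sizes}, $\E[|T||C_I|]\le4\vol(T)$.

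In both cases, for each $v\in T$, the $k$ events $v\in N[w_i]$ with $i\in I$ are independent and have probability at least $3/8$. Chebyshev's inequality gives $\Pr[v\notin C_I]\le(k/4)/(k/8)^2=16\eps$. Use the container $C_I$ and its subset $T\cap C_I$ in the definition of $\Phi$. By~\eqref{eq:profit}, the expectation of $\Phi$ is at least
\[
(1-\eps)\big(f_K(T)-16\eps\vol(T)\big)-65\eps\vol(T)\ge f_K(T)-82\eps\vol(T).
\]
Since $\Phi\ge0$ and $f_K(T)\le\vol(T)$, removing the conditioning loses at most $2\eps\vol(T)$.
\end{proof}

\begin{lemma}\label{lem:overlap}
Each free vertex lies in at most $\mu$ universes in expectation. Moreover, $\E\sum_{\text{sites}}hD|U|\le h\mu W$.
\end{lemma}
\begin{proof}
The universe of an atom $K$ contains $v$ with probability at most $h\,d(v,K)/|K|$, and only if $|K|\ge d(v)/\kappa$. As $\sum_Kd(v,K)\le d(v)$, the atoms contribute at most $h\kappa$ to the first bound and $h^2\kappa W$ to the second.

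The universe of a root $r$ contains $v$ only if one of its walks $r,u,w$ has $w\in N[v]$ and $d(v),d(w)\le\kappa d(r)$. Summing over such triples, the roots contribute at most
\[
\sum_{r,u,w}\frac\kappa{d(r)}\cdot\frac h{d(r)d(u)}\le h\kappa^3\sum_{w\in N[v]}\sum_{u\in N[w]}\sum_{r\in N[u]}\frac1{d(v)d(w)d(u)}=h\kappa^3
\]
to the first bound. They contribute at most $\sum_{r\in F}\frac\kappa{d(r)}(h\kappa d(r))^2=h^2\kappa^3W$ to the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:family}]
The load $\ell_v$ is at most the number of universes containing $v$. This number is a sum of independent indicators, one for each atom and each draw, and has mean at most $\mu$. Property~2 follows.

Let $\Phi_K$ and $\Phi_r$ be the expected benchmarks of the site of $K$ and of a site with root $r$. A dense pair $(\emptyset,T)$ with $r\in T$ has $|T|\ge\eps d(r)$ by~\eqref{eq:dense}. So the expected number of draws of $r$ is at least $\sum_{T\ni r}y_{\emptyset,T}/|T|$. Since benchmarks are nonnegative, Lemma~\ref{lem:hit} gives
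\begin{align*}
\E\sum_{\text{sites}}\Phi&\ge\sum_{K\in\calK}\sum_Ty_{K,T}\,\Phi_K+\sum_{T\neq\emptyset}y_{\emptyset,T}\,\frac1{|T|}\sum_{r\in T}\Phi_r\\
&\ge\sum_{K,T}y_{K,T}\big(f_K(T)-O(\eps)\vol(T)\big)\ \ge\ \val(y)-p(F)-O(\eps)W.
\end{align*}
By Lemmas~\ref{lem:one} and~\ref{lem:overlap}, the expected total profit of $\calF$ falls short of this by at most $O(\delta h\mu)W=O(\eps)W$. The total profit is $\val(\calF)-\sum_vp_v\ell_v$, which proves Property~1.
\end{proof}

\section{Finding One Profitable Cluster}\label{sec:one}

This section proves Lemma~\ref{lem:one}. Fix a site, and put $\nu=|U|$ and $B=hD\ge\nu$. We assume $\nu>0$, since otherwise we return $\emptyset$.

\subsection{Overview of the Algorithm}

\paragraph{The linear term.}
We have $f_K(T)=\gain(T)+b(T)$ with $b_v=a(v,K)-p_v$. Estimate $a(v,K)$ from $\delta^{-2}$ uniform samples of $K$, using $0$ if $K=\emptyset$. Subtract $p_v$ and round toward zero to a multiple of $\delta\nu$. The result $\hat b_v$ satisfies
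\[
|\hat b_v|\le|K|+2D\le B,\qquad \E|\hat b_v-b_v|\le\delta|K|+\delta\nu\le2\delta B.
\]
Thus $f(T)=\gain(T)+\hat b(T)$ satisfies $\E\max_{T\subseteq U}|f(T)-f_K(T)|\le2\delta B\nu$. It suffices to fix $\hat b$ and show, for every container $C$ and every $T\subseteq C$, that
\begin{equation}\label{eq:goal}
\E f(\hat T)\ge(1-\eps)f(T)-\eps\vol(T)-2\eps|T||C|-O(\delta)B\nu.
\end{equation}
If $\nu\le\delta B$, the set $\{v:\hat b_v>0\}$ maximizes $f$ up to an error $\nu^2\le\delta B\nu$. This implies~\eqref{eq:goal}, as $f(\emptyset)=0$. So assume $\nu>\delta B$. Then $c_v=\hat b_v/\nu$ is a multiple of $\delta$ with $|c_v|\le1/\delta$.

\paragraph{The continuous objective.}
On $\mathbb R^U$ we use the inner product $\langle x,x'\rangle=\frac1\nu\sum_vx_vx'_v$ and its norm. Let $Q_{uv}=(1+a_{uv})/2$, and let $Q$ act by $(Qx)_v=\frac1\nu\sum_{u\in U}Q_{vu}x_u$. Define
\[
\varphi(x)=\langle x,Qx\rangle-\tfrac12\langle\one,x\rangle^2+\langle c,x\rangle=\frac1{\nu^2}\sum_{u,v\in U}\big(\tfrac12a_{uv}x_ux_v+c_ux_u\big).
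\]
If each $v$ joins $\hat T$ independently with probability $x_v$, then $\E f(\hat T)=\nu^2\varphi(x)$.

\paragraph{Guesses.}
Draw $M=\delta^{-2}$ independent uniform vertices $u_1,\dots,u_M$ from $U$. For $1\le j\le M$ and $J\subseteq\{1,\dots,j\}$, put $g_v=\frac1j\sum_{i\in J}Q_{vu_i}$, $\lambda=1/(\eps j)$, and
\[
H(x)=\langle g+c,x\rangle-\tfrac12\langle\one,x\rangle^2-\lambda\|x\|^2-\frac{\|Qx-g\|^2}{4\lambda}.
\]
This function is concave. Completing the square shows that
\begin{equation}\label{eq:square}
0\le\varphi(x)-H(x)=\Big\|\sqrt\lambda\,x+\frac{Qx-g}{2\sqrt\lambda}\Big\|^2\le2\lambda\|x\|^2+\frac{\|Qx-g\|^2}{2\lambda}.
\end{equation}
We call $(j,J)$ a \emph{guess} if, for some container $C$, the set $\{i\le j:u_i\in C\}$ contains $J$ and has at most $4/\eps^2$ elements. The number of guesses is at most
\[
(h^k+1)\cdot M\cdot2^{4/\eps^2}=2^{O(1/\eps^2)}.
\]

\paragraph{Gradient steps.}
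Let $\tau=\delta^{-6}$. Draw $2\tau$ independent uniform pairs $(v_t,v'_t)$ from $U\times U$, shared by all guesses. For each guess, start at $x^1=0$, and for $t\le\tau$ set
\begin{equation}\label{eq:step}
x^{t+1}_v=\clip_{[0,1]}(x^t_v+\delta^5\gamma^t_v),\qquad
\gamma^t_v=g_v+c_v-x^t_{v'_t}-2\lambda x^t_v-\frac{Q_{vv_t}\big(Q_{v_tv'_t}\,x^t_{v'_t}-g_{v_t}\big)}{2\lambda}.
\end{equation}
The \emph{candidate} of the guess is $\bar x=\frac1\tau\sum_{t\le\tau}x^t$. The zero vector is one more candidate. The \emph{score} of a candidate $x$ is the average of $\frac12a_{v_tv'_t}x_{v_t}x_{v'_t}+c_{v_t}x_{v_t}$ over $\tau<t\le2\tau$.

\begin{algorithm}[ht]
\caption{Finding one cluster at a site}\label{alg:one}
\begin{algorithmic}[1]
\STATE Compute $U$ and $\hat b$. If $\nu\le\delta B$, return $\{v\in U:\hat b_v>0\}$.
\STATE Draw the \emph{sampled vertices} $u_i$, $v_t$ and $v'_t$.
\STATE (Search) For each guess, run~\eqref{eq:step} on the sampled vertices only. Find the candidate with the largest score.
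\STATE Compute all coordinates of this candidate $x$.
\RETURN a set $\hat T$ that contains each $v\in U$ independently with probability $x_v$.
\end{algorithmic}
\end{algorithm}

\subsection{Profit of Algorithm~\ref{alg:one}}

\begin{claim}\label{clm:sgd}
Fix $u_1,\dots,u_M$, a guess, and $x^*\in[0,1]^U$. Then $\E\varphi(\bar x)\ge H(x^*)-\delta$.
\end{claim}
\begin{proof}
Given the past, $\gamma^t$ has mean $g+c-\langle\one,x^t\rangle\one-2\lambda x^t-Q(Qx^t-g)/(2\lambda)$. This is the gradient of $H$ at $x^t$ for our inner product. Also $|\gamma^t_v|\le2+1/\delta+2/\eps+\eps M/2\le\delta^{-2}$. Hence
\[
\|x^{t+1}-x^*\|^2\le\|x^t-x^*\|^2-2\delta^5\langle\gamma^t,x^*-x^t\rangle+\delta^6.
\]
Summing over $t$ and using concavity and $\|x^*\|\le1$, we obtain
\[
H(x^*)-\E H(\bar x)\le\frac1\tau\sum_{t\le\tau}\E\langle\gamma^t,x^*-x^t\rangle\le\frac{1+\tau\delta^6}{2\delta^5\tau}=\delta.
\]
Finally, $\varphi\ge H$ by~\eqref{eq:square}.
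\end{proof}

\begin{proof}[Proof of~\eqref{eq:goal}]
Given the candidates, each score is an average of $\tau$ independent terms with mean $\varphi(x)$ and absolute value at most $2/\delta$. There are $2^{O(1/\eps^2)}$ candidates. By Hoeffding's inequality and a union bound, the largest error of a score has expectation $O(\delta^{-1}\eps^{-1}\tau^{-1/2})=O(\delta)$. Let $\varphi^*\ge0$ be the largest value of $\varphi$ at a candidate. Then
\[
\E f(\hat T)\ge\nu^2\,\E\varphi^*-O(\delta)\nu^2.
\]
This proves~\eqref{eq:goal} if $f(T)\le0$. So let $f(T)>0$, and define
\[
x^*=\one_T,\qquad j=\min\Big\{M,\Big\lceil\frac\nu{\eps^2|C|}\Big\rceil\Big\},\qquad J=\{i\le j:u_i\in T\}.
\]
The number of $i\le j$ with $u_i\in C$ is binomial with mean $j|C|/\nu\le2/\eps^2$. By Chebyshev's inequality, $(j,J)$ is a guess with probability at least $1-\eps$.

Whether or not it is a guess, the vector $g$ of $(j,J)$ is an average of $j$ independent copies of $\one_T(u)\,(Q_{vu})_{v\in U}$, with $u$ uniform in $U$. This random vector has mean $Qx^*$. Since $\sum_vQ_{vu}^2\le d(u)$, its expected squared norm is at most $\vol(T)/\nu^2$. Hence $\E\|Qx^*-g\|^2\le\vol(T)/(j\nu^2)$. By~\eqref{eq:square}, the nonnegative quantity $\Delta=\varphi(x^*)-H(x^*)$ satisfies
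\[
\nu^2\,\E\Delta\le\frac{2\nu|T|}{\eps j}+\frac\eps2\vol(T)\le2\eps|T||C|+2\delta\nu^2+\frac\eps2\vol(T),
\]
where the term $2\delta\nu^2$ covers the case $j=M$.

We apply Claim~\ref{clm:sgd} when $(j,J)$ is a guess, and use $\varphi^*\ge0$ otherwise. This gives $\E\varphi^*\ge(1-\eps)\varphi(x^*)-\E\Delta-\delta$. As $\nu^2\varphi(x^*)=f(T)$ and $\nu\le B$, inequality~\eqref{eq:goal} follows.
\end{proof}

\subsection{Runtime of Algorithm~\ref{alg:one}}

Listing the neighborhoods of the witnesses and computing $\hat b$ take time $\poly(1/\eps)\,D$. In~\eqref{eq:step}, coordinate $v$ depends only on its own previous value, on $c_v$, on the signs between $v$ and the sampled vertices, and on data at the sampled vertices. The input of the search therefore consists of
\begin{itemize}
\item the values $a_{uv}$ and $c_u$ for sampled vertices $u,v$, listed in sampling order, and
\item for each $u_i$ and each witness $w$, one bit telling whether $u_i\in N[w]$.
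\end{itemize}
The second item determines the guesses. Each $c_u$ takes one of $O(\delta^{-2})$ values, so the input has $\poly(1/\eps)$ bits. It contains no vertex names.

All arithmetic is exact. Each step of~\eqref{eq:step} multiplies the common denominator by an integer of size $\poly(1/\eps)$, so all numbers have $\poly(1/\eps)$ bits. Trying the guesses one at a time takes time $2^{O(1/\eps^2)}$ and space $\poly(1/\eps)$. Given the winner, each coordinate of its candidate takes $\poly(1/\eps)$ time and queries. This completes the proof of Lemma~\ref{lem:one}.

\section{Wrap-Up: The Sublinear Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}, sublinear model]
Run Algorithm~\ref{alg:pre} and then Algorithm~\ref{alg:main}. By Lemma~\ref{lem:frame} and Theorem~\ref{thm:pre},
\[
\E\cost(z)\le\E[\cost_0-\val(y)]+O(\eps)\,\E W\le(1+O(\eps))\LP.
\]
There are $R=\poly(1/\eps)$ rounds. All prices are multiples of $\eta$, so they fit in $O(1)$ words. By~\eqref{eq:total} and Lemma~\ref{lem:one}, the algorithm uses $\poly(1/\eps)\,n$ time and queries, plus $\poly(1/\eps)\,n$ searches. Searches make no queries. We store their results in a binary trie indexed by their inputs, in which a lookup takes time $\poly(1/\eps)$. Then no search is executed twice, so at most $2^{\poly(1/\eps)}$ searches are executed. Each takes time $2^{O(1/\eps^2)}$, and the stated bound follows.
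\end{proof}

\section{MPC Implementation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, MPC model]
Sorting, prefix sums and broadcasting take $O(1)$ rounds with $O(n^\xi)$ local memory and linear total memory~\cite{GSZ11}. By sorting queries together with the edges, we can answer a batch of $q$ queries in $O(1)$ rounds with total memory $O(m+n+q)$.

Line~1 of Algorithm~\ref{alg:pre} is sequential, and we replace it. Order $V$ randomly, label each $v$ by the first vertex of $N[v]$, and let the parts be the classes of equal labels. Lemma~\ref{lem:pivot} still holds. In its proof, let $X$ count the vertices of $C$ with a neighbor outside $C$ that precedes all of $C$. The class $P$ labeled $r$ lies in $N[r]$ and misses at most $X$ vertices of $C\cap N[r]$. So $|C\sd P|\le Y$ always, and $\E\Sigma\le4e(C)$. We generate the order from random keys in $\{1,\dots,n^4\}$. Ties have probability at most $n^{-2}$ and add at most $1$ to $\E\Psi$. This is harmless if $\OPT\ge1$, and if $\OPT=0$ every order gives $\Psi=0$.

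The rest of Algorithm~\ref{alg:pre}, the construction of all sites of a round, the price updates, and the final selection and repair each use a constant number of the operations above. By~\eqref{eq:total}, they involve $\poly(1/\eps)\,n$ items. The input of each search is sent to one machine, which executes its searches one after another in space $\poly(1/\eps)$. The winning guess and its iterates on the sampled vertices are broadcast to the members of $U$, and each member computes its own coordinate. A round of Algorithm~\ref{alg:main} thus takes $O(1)$ MPC rounds and total memory $O(m+\poly(1/\eps)\,n)$.
\end{proof}

\section{Rounding Algorithms}

Following~\cite{CCL24}, the rounding of~\cite{GS26} combines two procedures. \emph{Cluster-based rounding} repeatedly samples a set with probability proportional to $z_S$ and makes its unclustered vertices a cluster. \emph{Pivot-based rounding} repeatedly picks a uniform pivot $u$ from the set $A$ of unclustered vertices and samples $S\ni u$ with probability $z_S$. Each $v\in A\setminus\{u\}$ then joins the cluster of $u$ independently, with a probability that is an explicit function of $a_{uv}$, $x_{uv}$ and $\one_S(v)$. We use their analysis in the following form.

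\begin{theorem}[\cite{GS26}]\label{thm:gs}
There are a joining rule, a constant $\theta\in(0,1)$, and budgets $B_{uv}$ depending only on $a_{uv}$ and $x_{uv}$, such that the following hold for every feasible $z$.
\begin{enumerate}
\item Given the pivot $u$, a vertex $v$ never joins if $x_{uv}=1$. It joins with probability at least $1-x_{uv}$ if $uv\in E$.
\item For every $A$, consider the pairs inside $A$ that meet the next pivot cluster. Their expected number of disagreements is at most their expected total budget.
\item $\theta\,\E[\text{cost of cluster-based rounding}]+(1-\theta)\sum_{uv}B_{uv}\le1.3865\cost(z)$.
\end{enumerate}
\end{theorem}

The case $|A|=2$ shows that $B_{uv}\ge0$, and that $B_{uv}\ge1$ for an edge with $x_{uv}=1$.

For an $L$-cover, cluster-based rounding amounts to processing the list in random order, which takes time $O(nL)$. We truncate the pivot-based rounding, an idea used for the ordinary Pivot algorithm in~\cite{CKL24}. Say that a pivot $u$ \emph{inspects} every $v\in A\setminus\{u\}$ with $x_{uv}<1$. A vertex that is still unclustered after its $t$-th inspection is made a singleton.

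\begin{lemma}\label{lem:trunc}
For an $L$-cover $z$, truncated pivot-based rounding takes time $O(nLt)$ and has expected cost at most $\sum_{uv}B_{uv}+4L^2\cost(z)/t$.
\end{lemma}
\begin{proof}
Keep the unclustered members of each set in a linked list. Scanning the $L$ lists of the pivot finds the inspected vertices and their values $x_{uv}$, in time $O(L)$ per inspection. This gives the time bound.

By Property~2, the budgets pay for the pivot clusters. When $v$ is made a singleton, they also pay for its remaining edges with $x_{uv}=1$. Call the number of its other remaining edges the \emph{loss} of $v$. Let $q_v$ count the vertices $u$ with $x_{uv}<1$ for which the pair $uv$ has nonzero LP cost. Each such pair costs at least $1/L$, so $\sum_vq_v\le2L\cost(z)$. If $q_v=0$, then $v$ joins at its first inspection and has no loss.

Let $q_v>0$. Condition on the state before a step, and on $v$ being inspected in that step. The pivot is uniform among the $n_v$ vertices $u\in A\setminus\{v\}$ with $x_{uv}<1$. Suppose that $e_v$ of them are neighbors of $v$, so that $n_v\le e_v+q_v$. By Property~1, $v$ joins with probability at least
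\[
\frac{e_v}{L(e_v+q_v)}\ge\frac{\min\{e_v,q_v\}}{2Lq_v}.
\]
It fails to join with probability at most $q_v/n_v$. So if this is its $t$-th inspection, its expected loss is at most $\min\{e_v,q_v\}$.

Let $Y_i$ be the value of $\min\{e_v,q_v\}$ at the $i$-th inspection, and $0$ if there is none. Since $v$ joins at most once, $\sum_{i\le t}\E Y_i\le2Lq_v$. The sequence $Y_i$ is nonincreasing, so the expected loss is at most $\E Y_t\le2Lq_v/t$. Summing over $v$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:round}]
Compute $z$ by Theorem~\ref{thm:main}. With probability $\theta$ use cluster-based rounding, and otherwise apply Lemma~\ref{lem:trunc} with $t=4L^2/\eps$. This takes time $\poly(1/\eps)\,n$. Given $z$, the expected cost is at most $(1.3865+\eps)\cost(z)$ by Property~3. Rescale $\eps$.
\end{proof}

\section{Lower Bound on the Dependence on $\eps$}\label{sec:lower}

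This section proves Theorem~\ref{thm:lower}, and its parameters are unrelated to the earlier ones. Norm embeddings are an established tool in hardness reductions, for example in~\cite{RR06}. For the fine-grained complexity of free games, a related dense problem, see~\cite{Gol26}.

We use the PCP theorem with quasilinear size~\cite{BS08,Din07}. It provides a constant $\rho>0$ and a polynomial-time reduction from 3-CNF formulas with $s$ clauses to 3-CNF formulas with $r\le s\poly(\log s)$ clauses. Satisfiable formulas stay satisfiable. For an unsatisfiable input, every assignment falsifies at least $\rho r$ clauses of the output. By repeating clauses, we may assume that $r$ is large.

\subsection{From Formulas to Dense Graphs}

We first apply the standard reduction through not-all-equal constraints. Variables take values $\pm1$, and a new variable $x_0$ represents ``false''. For each clause with literals $l_1,l_2,l_3$, take a new variable $w$ and form the triples $(l_1,l_2,w)$ and $(-w,l_3,x_0)$. Both triples can be made non-constant by a choice of $w$ if and only if the clause is satisfied. Replace each triple by the three constraints saying that two of its entries differ. A non-constant triple satisfies two of them, and a constant triple satisfies none.

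We obtain $q=6r$ constraints $l_e\ne l'_e$. Let $\sat(x)$ be the number satisfied by $x$, and let $\sat^*$ be its maximum. Then $\sat^*=4r$ in the satisfiable case, and $\sat^*\le r_0:=\lfloor(4-2\rho)r\rfloor$ otherwise.

Let $\psi(k)$ be the expected absolute value of a sum of $k$ independent uniform signs. It is nondecreasing, and $\psi(k)=(1+o(1))\sqrt{2k/\pi}$. Hence, for a constant $c_1>0$ and large $q$,
\begin{equation}\label{eq:gap}
\psi(4r)-\psi(r_0)\ge c_1\sqrt q.
\end{equation}

\begin{lemma}\label{lem:embed}
In randomized polynomial time we can construct a graph $H$ on $n_0=6q^3$ vertices such that, with probability $1-o(1)$,
\begin{enumerate}
\item every vertex set of $H$ has gain at most $q^5(\psi(\sat^*)+2)$, and
\item some vertex set and its complement both have gain at least $q^5(\psi(\sat^*)-2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j\le q^3$ and each constraint $e$, draw an independent uniform sign $g_{je}$. Define the linear forms
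\[
\Lambda_j(x)=\sum_eg_{je}\,\frac{l_e(x)-l'_e(x)}2=\sum_ic_{ji}x_i.
\]
Let $o_i\ge1$ be the number of occurrences of variable $i$. Then $\sum_io_i=2q$ and $|c_{ji}|\le o_i/2$. For a sign vector $x$, the value $|\Lambda_j(x)|$ lies in $[0,q]$ and has mean $\psi(\sat(x))$. By Hoeffding's inequality, its average over $j$ differs from this mean by more than $1$ with probability at most $2e^{-2q}$. There are at most $2^{2q}$ sign vectors. So with probability $1-o(1)$, the quantity $\Lambda^*=\max_x\sum_j|\Lambda_j(x)|$ is within $q^3$ of $q^3\psi(\sat^*)$. Fix such signs $g_{je}$.

For each variable $i$ and sign $\sigma$, the graph $H$ has a block $X_{i,\sigma}$ of $o_iq^2$ vertices. For each $j$ and sign $\sigma'$, it has one vertex $y_{j,\sigma'}$. Join a vertex of $X_{i,\sigma}$ to $y_{j,\sigma'}$ with probability $(1+\sigma\sigma'c_{ji}/o_i)/2$. Join every other pair with probability $1/2$. These choices are independent.

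For a vertex set $S$, put
\[
x_i=\frac{|S\cap X_{i,+}|-|S\cap X_{i,-}|}{o_iq^2},\qquad \zeta_j=\one_S(y_{j,+})-\one_S(y_{j,-}).
\]
All these numbers lie in $[-1,1]$, and $\E\gain(S)=q^2\sum_j\zeta_j\Lambda_j(x)$. A bilinear form attains its maximum over a box at sign vectors, and every pair of sign vectors comes from a set $S$. So $\max_S\E\gain(S)=q^2\Lambda^*$. Complementing $S$ negates both $x$ and $\zeta$, and therefore preserves the expected gain.

By Hoeffding's inequality, $\gain(S)$ differs from its mean by more than $n_0^{3/2}$ with probability at most $2e^{-n_0}$. Take a union bound over the $2^{n_0}$ sets, and note that $n_0^{3/2}\le q^5$ for large $q$.
\end{proof}

\subsection{Forcing Two Clusters}

Obtain $G$ from $H$ by adding two cliques $A_1,A_2$, each with $h=2n_0$ vertices. There are no edges between $A_1$ and $A_2$, and both are completely joined to $H$. Put $m_0=m-h(h-1)-hn_0$.

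\begin{lemma}\label{lem:anchor}
Let $g^*\ge0$ be the largest gain of a subset of $V(H)$. For every $S\subseteq V(H)$,
\[
m_0-2g^*\le\LP\le\OPT\le m_0-\gain(S)-\gain(V(H)\setminus S).
\]
\end{lemma}
\begin{proof}
The last expression is the cost of the clustering $\{A_1\cup S,\ A_2\cup(V(H)\setminus S)\}$. For the first inequality, take any set $X$ of vertices of $G$. Let $\alpha_i=|X\cap A_i|/h$, $\alpha=\alpha_1+\alpha_2$ and $T=X\cap V(H)$. Then
\[
\gain(X)=\tfrac12h^2(\alpha_1-\alpha_2)^2-\tfrac12\alpha h+\alpha h|T|+\gain(T).
\]
We claim that $\gain(X)\le\alpha\big(\binom h2+g^*\big)+h|T|$. This is equivalent to
\[
\tfrac12h^2(\alpha_1-\alpha_2)^2+(\alpha-1)h|T|+\gain(T)\le\tfrac12\alpha h^2+\alpha g^*.
\]
If $\alpha\ge1$, it follows from $(\alpha_1-\alpha_2)^2\le1$, $|T|\le h/2$ and $\gain(T)\le\alpha g^*$. If $\alpha<1$, it follows from $(\alpha_1-\alpha_2)^2\le\alpha$ and $\gain(T)\le\alpha g^*+(1-\alpha)h|T|$. The latter holds because $\gain(T)$ is at most both $g^*$ and $h|T|$.

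For a feasible $z$, the $z$-weighted sums of $\alpha$ and $|T|$ are $2$ and $n_0$. Thus $\sum_Xz_X\gain(X)\le h(h-1)+2g^*+hn_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The graph $G$ has $n=30q^3$ vertices. By Lemmas~\ref{lem:embed} and~\ref{lem:anchor}, with probability $1-o(1)$ both $\LP$ and $\OPT$ are within $4q^5$ of $m_0-2q^5\psi(\sat^*)$. Assume that this holds. Run the given algorithm with $\eps=1/\lceil4500\sqrt q/c_1\rceil$, and accept if
\[
\cost(z)<\theta:=m_0-2q^5\psi(r_0)-4q^5.
\]
If the formula is unsatisfiable, then $\LP\ge\theta$ and we reject. If it is satisfiable, then \eqref{eq:gap} gives $\theta-\LP\ge2c_1q^{11/2}-8q^5$. On the other hand, $\OPT\le n^2/2=450q^6$, so
\[
\E[\cost(z)-\LP]\le\OPT-\LP+\eps\,\OPT\le8q^5+c_1q^{11/2}/10.
\]
The variable $\cost(z)-\LP$ is nonnegative. By Markov's inequality, we accept with probability at least $9/10$ when $q$ is large. The running time is $2^{O(q^{c/2})}\poly(s)=2^{s^{c/2+o(1)}}$.
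\end{proof}

\end{document}
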